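\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\p}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\An}{\mathbb{A}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\FB}{\mathfrak{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\we}{w^{\mathrm e}}
\newcommand{\wv}{w^{\mathrm v}}
\newcommand{\ce}{\mathrm{e}}
\newcommand{\cv}{\mathrm{v}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\cw}{cw}
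\DeclareMathOperator{\pw}{pw}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}

\title[Energy barriers of critical percolation]{The energy barrier and the Ising relaxation time\\ of critical planar percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the cutwidth and the pathwidth of critical site percolation on the triangular lattice in a box of radius $n$ are both almost surely asymptotic to $Z\log n$, where $Z\in(0,\infty)$ is a constant. The cutwidth is the number of bonds that must be broken at one time in order to reverse an Ising magnet, so this proves the logarithmic barrier law predicted by Henley and by Rammal and Benoit in 1985. We then find the relaxation time of the Ising Glauber dynamics to leading exponential order whenever the inverse temperature $\beta$ is at least a constant times $\log n$. Its logarithm is asymptotic to $Z(2\beta\log n-\frac38\log^2n)$ below the thermal correlation length and to $\frac83Z\beta^2$ above it. In this range, this establishes singular dynamic scaling at the percolation threshold and identifies its coefficient in terms of $Z$.
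\end{abstract}

\maketitle

\parindent 0pt
\setlength{\parskip}{0.2cm}

\section{Introduction}

\subsection{Overview}

Declare each site of the triangular lattice open with probability $1/2$, independently. Let $G$ be the graph induced on the open sites, and let $G_n$ be its restriction to $\Lambda_n=[-n,n]^2$. This article is about the Ising model on $G_n$, the standard model of a magnet diluted to its percolation threshold.

The \emph{Ising measure} on a finite graph $H$ gives $\sigma\in\{\pm1\}^H$ a probability $\pi(\sigma)$ proportional to $\exp(\beta\sum_{u\sim v}\sigma_u\sigma_v)$. Each \emph{broken} edge, meaning an edge whose ends disagree, therefore has weight $q=e^{-2\beta}$. In the \emph{Glauber dynamics} every spin is resampled at rate one from its conditional law. The relaxation time is
\[
 \trel(H)=\sup_f\frac{\Var_\pi f}{\CE(f)},\qquad
 \CE(f)=\sum_{v\in H}\pi\big[\Var_\pi(f\mid\sigma_u,\ u\ne v)\big].
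\]
At low temperature it is governed by the \emph{energy barrier}. This is the least $k$ such that one can pass from all minus to all plus by single flips with at most $k$ broken edges at any time. The barrier equals the \emph{cutwidth} $\cw(H)$: the minimum, over orderings of the vertices, of the largest number of edges leaving an initial segment. If one counts the vertices of the initial segment that have a neighbour outside it, one obtains the \emph{pathwidth} $\pw(H)$ instead \cite{Kin92}.

Neutron scattering on diluted planar magnets showed unusually slow relaxation near the percolation threshold \cite{AGU84}. To explain this, Henley \cite{Hen85} and Rammal and Benoit \cite{RB85} proposed that the barrier of a critical cluster is asymptotic to a constant times the logarithm of its size. Usual dynamic scaling then fails. The logarithm of the relaxation time should be \emph{quadratic} in the logarithm of the thermal correlation length $\xi$, which according to \cite{Con81} is of order $e^{8\beta/3}$. This is known as \emph{singular dynamic scaling}; see also Harris and Stinchcombe \cite{HS86}. These predictions rest on hierarchical models, real-space renormalization and numerics.

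On the rigorous side, Berger, Kenyon, Mossel and Peres \cite{BKMP05} bounded the relaxation time on any graph by an exponential of its cutwidth. Slow relaxation caused by rare regions of a diluted magnet was studied in \cite{CMM97}. Cutwidth and related parameters of subcritical and supercritical random spatial graphs were studied in \cite{DPPS00,Pen00,LM17}. At criticality, the chemical distance and the random walk were recently shown to have scaling limits \cite{DMMY26}. The barrier behaves differently from these quantities. It receives a contribution of order one from each scale, and it is decided by the worst place in the cluster. The order $\log n$ can be obtained from crossing estimates. Our aim is to show that the constant exists and that it determines the relaxation time.

\subsection{Main results}

\begin{theorem}\label{th:barrier}
There is a constant $Z\in(0,\infty)$ such that almost surely
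\[
 \lim_{n\to\infty}\frac{\cw(G_n)}{\log n}=\lim_{n\to\infty}\frac{\pw(G_n)}{\log n}=Z .
\]
\end{theorem}

\begin{theorem}\label{th:relax}
Suppose that $\beta=\beta_n$ satisfies $\liminf_n\beta_n/\log n>0$, and let
\[
 I(\beta,n)=\int_0^{\log n}\Big(2\beta-\frac34u\Big)_+du=
 \begin{cases}
  2\beta\log n-\frac38\log^2n,& n\le e^{8\beta/3},\\[2pt]
  \frac83\beta^2,& n\ge e^{8\beta/3}.
 \end{cases}
\]
Then almost surely $\log\trel(G_n)/I(\beta,n)\to Z$, with the same constant $Z$.
\end{theorem}

With $\xi=e^{8\beta/3}$, the second case reads $\log\trel\sim\frac38Z\log^2\xi$ for $\xi\le n\le\xi^{O(1)}$. This is half of the value $2\beta Z\log\xi$ that the Arrhenius law would give for a cluster of size $\xi$. The other half is cancelled by entropy.

The barrier law also holds for individual clusters.

\begin{proposition}\label{pr:clusters}
Fix $\eps,b>0$. With probability $1-O(n^{-b})$, every cluster $H$ of $G$ which is contained in $\Lambda_n$ satisfies
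\[
 Z\log(1+\diam H)-\eps\log n\le\pw(H)\le\cw(H)\le Z\log(1+\diam H)+\eps\log n .
\]
\end{proposition}

\begin{remark}
The constant $Z$ is defined in \eqref{eq:Z}; we do not find its numerical value. The triangular lattice is needed for the scaling limit and the arm exponents. Theorem~\ref{th:relax} does not cover $\log n\gg\beta$, where rare regions eventually dominate.
\end{remark}

\subsection*{Outline}

Section~\ref{sec:prelim} recalls facts about percolation and introduces the width of a graph at resolution $r$, in which any set of diameter $r$ may be flipped in one step. Section~\ref{sec:compare} compares these widths at different scales. Theorem~\ref{th:barrier} and Proposition~\ref{pr:clusters} are proved in Section~\ref{sec:barrier}, and Theorem~\ref{th:relax} in Section~\ref{sec:relax}.

The main point is that the widths are almost additive over scales. In one direction, each step at resolution $r$ can be refined separately. In the other, any reversal must pass the barrier of every piece of size $r$, and its states at those moments form a reversal at resolution $r$. The scaling limit shows that all large scales contribute the same amount, and no rate of convergence is needed for this. At positive temperature, an edge which cuts the cluster at scale $e^u$ can be replaced by any of about $e^{3u/4}$ others. It therefore costs free energy $2\beta-\frac34u$. About $Z\,du$ such cuts are needed at the scales between $e^u$ and $e^{u+du}$, which explains the formula for $I(\beta,n)$.

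\subsection*{Notation}

Distances are in the supremum norm. We write $B(x,r)$ for the closed box of radius $r$ about $x$, $\Lambda_r=B(0,r)$ and $\An(x;r,s)=B(x,s)\setminus B(x,r)$. Subgraphs are induced and are identified with their vertex sets, and $G[X]$ is the part of $G$ in $X$. A \emph{crossing} of an annulus is a path in the annulus from a neighbour of the inner box to a neighbour of the exterior. A \emph{crossing cluster} of $\An$ is a component of $G[\An]$ which contains a crossing. The \emph{rim} of a box consists of its sites with a neighbour outside it, and its other sites form its \emph{interior}. Constants $c,C>0$ may change from line to line. An event has \emph{overwhelming probability} if it fails with probability $O(n^{-b})$ for every $b$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Critical percolation}

We use the RSW estimates and the FKG and BK inequalities freely; see \cite{Nol08}. Sites are viewed as hexagons, and \emph{interfaces} are the paths of the hexagonal lattice which separate open sites from closed sites. We need three further facts.

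\textbf{Arm events.} Let $\alpha_j(r,s)$ be the probability that $\An(x;r,s)$ has $j$ disjoint crossings with a given non-constant sequence of colours. For $j=4$ the sequence is always alternating. For $j\in\{4,6\}$ and $\eps>0$ we have \cite{SW01,Nol08}
\begin{equation}\label{eq:arms}
 c(r/s)^{(j^2-1)/12+\eps}\le\alpha_j(r,s)\le C(r/s)^{(j^2-1)/12-\eps}.
\end{equation}
These probabilities are quasi-multiplicative. They change only by a constant factor if the arms must be well separated and land in prescribed arcs, and such arms can be extended at constant cost \cite{Kes87}, \cite[Section~4]{Nol08}. One open crossing has probability at least $c(r/s)^{1/2}$.

\textbf{Separation of interfaces.} For each $\delta>0$ there is $\kappa>0$ such that, for large $u$, the following has probability at least $1-\delta$: the interfaces which cross $\An(y;u,2u)$ have inner endpoints at mutual distance at least $\kappa u$. See \cite{Kes87} and \cite[Appendix~A]{SS10}.

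\textbf{Scaling limit.} Consider percolation in a fixed disc, with all sites outside the disc closed. As the mesh tends to zero, the collection of interface loops converges in law, in the Hausdorff metric induced by the uniform distance between loops up to reparametrization \cite{CN06}.

\subsection{Local cuts}

For $s\ge2$, let $N(x,s)$ be six times the maximal number of disjoint open crossings of $\An(x;s,2s)$. By Menger's theorem there is a set $U(x,s)$ of open sites with
\[
 G[B(x,s)]\subseteq U(x,s)\subseteq B(x,2s)
\]
which is joined to the rest of $G$ by at most $N(x,s)$ edges.

\begin{lemma}\label{le:N}
We have $\p[N(x,s)\ge y]\le Ce^{-cy^2}$, uniformly in $x$ and $s$.
\end{lemma}

\begin{proof}
By RSW and BK, the variables $N(x,s)$ have uniformly exponential tails. We may assume that $y$ is large and that $y\le Cs$. Let $m=\lfloor c'y\rfloor$ for a small constant $c'$, and let $u=s/m$. The annulus contains $cm$ disjoint concentric rings of width $5u$. Cover the middle curve of each ring by $Cm$ boxes $B(z,u)$. Each crossing visits a box of each ring, so $cmN(x,s)$ is at most the sum of the $Cm^2$ variables $N(z,u)$. These split into boundedly many independent families. Hence $\p[N(x,s)\ge y]\le\exp(Cm^2-cmy)$, which suffices when $c'$ is small.
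\end{proof}

\subsection{Sweeps}

Let $H$ be a finite subgraph of $G$ and let $A\subseteq H$. An edge of $H$ is \emph{cut} by $A$ if exactly one of its ends is in $A$. The \emph{edge cost} $\ce(A)$ is the number of cut edges. The \emph{vertex cost} $\cv(A)$ is the least size of a \emph{cover}, that is, a set of vertices meeting all cut edges. For either cost, the cost of $A\setminus A'$ is at most the sum of the costs of $A$ and $A'$.

\begin{definition}
An \emph{$r$-sweep} of $H$ is a sequence $\varnothing=A_0,A_1,\dots,A_m=H$ with $\diam(A_i\sd A_{i-1})\le r$ for all $i$. The \emph{widths} $\we_r(H)$ and $\wv_r(H)$ are the minima over all $r$-sweeps of $\max_i\ce(A_i)$ and $\max_i\cv(A_i)$, respectively.
\end{definition}

We have $\wv_r\le\we_r$. Both widths increase with $H$, vanish if $\diam H\le r$, and equal their maximum over the components of $H$.

\begin{lemma}\label{le:sweeps}\leavevmode
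\begin{enumerate}[(i)]
\item The width $\we_r(H)$ is attained by an increasing sweep.
\item Suppose that $A,A'$ have cost at most $k$ and that all components of $A\sd A'$ have diameter at most $r$, where $r\ge1$. Then one can pass from $A$ to $A'$ through sets of cost at most $k$. The steps have diameter at most $r$ for the edge cost, and at most $30(k+1)r$ for the vertex cost.
\item If $H$ is partitioned into parts $H_i$ with $t$ edges between different parts, then $\we_r(H)\le t+\max_i\we_r(H_i)$.
\item For $r\ge2$ and $r'\le r$ we have
\[
 \we_{r'}(H)\le\we_r(H)+\max_y\big(N(y,r)+\we_{r'}(G[B(y,2r)])\big),
\]
where $y$ ranges over the points of $r\ZZ^2$ within distance $r$ of $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We use the uncrossing argument of \cite{BS91}. Consider the sequences from $\varnothing$ to $H$, of the same length as an optimal sweep, with costs at most $\we_r(H)$ and $\diam(A_i\setminus A_{i-1})\le r$. Choose one which minimizes $\sum\ce(A_i)$ and, subject to this, $\sum|A_i|$. Suppose that $A_{i-1}\not\subseteq A_i$. If $\ce(A_{i-1}\cup A_i)<\ce(A_i)$, replace $A_i$ by the union. Otherwise submodularity gives $\ce(A_{i-1}\cap A_i)\le\ce(A_{i-1})$, and we replace $A_{i-1}$ by the intersection. Both cases contradict minimality.

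(ii) The changes in edge cost caused by flipping different components of $A\sd A'$ add up. Flip first the components which lower the cost and then the others. For the vertex cost, form the union of $A\sd A'$ and the at most $12k$ edges cut by $A$ or $A'$. Its connected components have diameter at most $30(k+1)r$. They are vertex-disjoint, so the vertex cost is additive over them, and the same rule applies.

(iii) Sweep the parts one after another.

(iv) Let $A,A'$ be consecutive sets of an optimal $r$-sweep, and choose $y$ with $A\sd A'\subseteq B(y,r)$. Let $(Y_l)$ be an optimal $r'$-sweep of $U=U(y,r)$. The sets $A\setminus Y_l$ lead from $A$ to $A\setminus U=A'\setminus U$. The sets $A'\setminus Y_l$, taken in reverse order, then lead to $A'$.
\end{proof}

A step of diameter at most $1/2$ moves at most one site. Part (i) thus shows that the energy barrier is the cutwidth, and we have
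\begin{equation}\label{eq:sandwich}
 \wv_{1/2}(H)\le\pw(H)\le\cw(H)=\we_{1/2}(H).
\end{equation}

\section{Comparison between scales}\label{sec:compare}

In Section~\ref{se:bridges} we show that a cut which is confined to a small box can be replaced by a single edge, and that there are many choices for this edge. In Section~\ref{se:transfer} we combine this with the scaling limit in order to move sweeps from one scale to another.

\subsection{Regular annuli}\label{se:bridges}

Fix $\eps\in(0,1/2)$, and let $K$ be a large constant to be chosen. A \emph{scale} is a power $s$ of $K$. For $x\in s\ZZ^2$ let $\An_{x,s}=\An(x;2s,Ks/2)$. A \emph{bridge} of a crossing cluster is an edge which lies on all crossings in that cluster. We call $\An_{x,s}$ \emph{regular} if it has at most one crossing cluster, or if it has exactly two and one of them has at least $s^{3/4-\eps}$ bridges.

\begin{lemma}\label{le:regular}
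There is $K\ge2^{20}$, not depending on $\eps$, such that for all large $s$ the annulus $\An_{x,s}$ is regular with probability at least $1-K^{-5/2}$.
\end{lemma}

\begin{proof}
Write $\An=\An_{x,s}$, $\An^\circ=\An(x;4s,Ks/4)$ and $L=s^{3/4-\eps}$. Suppose that $\An$ has three crossing clusters, or two which each contain two disjoint crossings of $\An^\circ$. Then $\An^\circ$ has six arms, not all of the same colour. Since $35/12>5/2$, we can fix $K$ so that this has probability at most $K^{-5/2}/2$.

Let $E$ be the event that $\An$ has two crossing clusters, one of which has fewer than $L$ bridges and contains a site $z\in\An^\circ$ lying on all of its crossings. By Menger's theorem it suffices to show that $\p[E]\to0$ as $s\to\infty$.

On $E$, the cluster in question lies between two interfaces $\gamma_1,\gamma_2$ which cross $\An$. The open sites along each of them contain a crossing, so both interfaces touch $z$. Call an edge of $G$ a \emph{contact} of $(\gamma_1,\gamma_2)$ if its dual edge joins $\gamma_1$ to $\gamma_2$. Every contact is a bridge.

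\emph{Step 1: frames.} Choose $\kappa$ in the separation of interfaces for $\delta=10^{-6}$, and call $B(y,u)$ \emph{separated} if that event holds. Fix a large integer $m$. To a point $z\in\An^\circ$ associate the boxes $B(y,u)$, where $u=8^{-i}s$ for $1\le i\le m$ and $y$ is the point of $u\ZZ^2$ nearest to $z$. The corresponding annuli are disjoint, and there are at most $C64^m$ different sequences of boxes. Outside an event of probability $C64^m2^m10^{-3m}\le C2^{-m}$, every $z$ therefore has at least $m/2$ separated boxes.

Suppose that $E$ holds and that $b=B(y,u)$ is a separated box for the site $z$. Follow $\gamma_1$ and $\gamma_2$ from each of their ends until they first hit $b$. We call $b$ together with these four strands a \emph{frame}. A frame \emph{occurs} in a configuration if the sites along its strands have the required colours. Summing over all frames that can arise in this way, we obtain
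\begin{equation}\label{eq:frames}
 \frac m2\big(\p[E]-C2^{-m}\big)\le\sum_{\text{frames}}\p[\text{the frame occurs}].
\end{equation}

\emph{Step 2: completing a frame.} Let $\kappa'>0$ be small. Say that a frame is \emph{completed} if it occurs and the following hold.
\begin{itemize}
\item Its strands join up inside $B(y,3u/2)$, in the original pairs, to form two interfaces crossing $\An$.
\item Outside any box of radius $\kappa'u$, these interfaces have at least $L$ contacts in $B(y,u/2)$.
\end{itemize}
We claim that a frame which occurs is completed with conditional probability at least $c$. Here $c$ and $\kappa'$ depend only on $\kappa$, and $s$ is large in terms of $m$.

Given that the frame occurs, the sites not on its strands are independent. The strands cut $\An(y;u,3u/2)$ into regions. Four of them, the \emph{sectors}, are adjacent to the four arcs of $\partial b$ between the tips. The strands show a single colour to each sector, and these colours alternate. If in every sector paths of its colour separate $\partial b$ from $\partial B(y,3u/2)$, then $b$ is enclosed by four monochromatic faces, as in \cite{GPS13}.

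For an edge $e$ in $B(y,u/2)$, let $I_e$ be the event that this happens, that the ends of $e$ have open arms to the two open faces, and that their two common neighbours have closed arms to the two closed faces. On $I_e$ the strands join up as required and $e$ is a contact.

We have $\p[I_e]\ge c\alpha_4(1,u)$. Indeed, we can first ask for well separated arms in $b$ which land in the middle of the four arcs. We then extend each arm in its own sector to a circuit of its colour in $\An(y;5u/4,3u/2)$, counting the sites outside $b$ and this sector as having that colour. The extension has constant cost, by RSW and the FKG inequality for locally monotone events \cite[Section~4]{Nol08}. If $e,f$ are at distance $d\ge1$, then quasi-multiplicativity and \eqref{eq:arms} give
\[
 \p[I_e\cap I_f]\le C\alpha_4(1,d)^2\alpha_4(d,u)\le C\alpha_4(1,u)^2(u/d)^{3/2}.
\]
Let $X$ be the number of $e$ for which $I_e$ holds, and let $\mu=u^2\alpha_4(1,u)=u^{3/4+o(1)}$. Then $\E X\ge c\mu$ and $\E X^2\le C\mu^2$. The expected number of pairs of such edges within distance $2\kappa'u$ is at most $C\sqrt{\kappa'}\mu^2$. For small $\kappa'$, the Paley--Zygmund and Markov inequalities show that, with probability at least $c$, we have $X\ge c\mu$ and no box of radius $\kappa'u$ contains half of these edges. Since $c\mu\ge2L$ for large $s$, the claim follows.

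\emph{Step 3: counting.} The interfaces which complete a frame have fewer than $L$ contacts outside $B(y,2u)$, because such contacts are determined by the strands. Suppose that the same pair completes two frames, with boxes $B(y,u)$ and $B(y',u')$. Then $B(y',2u')$ meets $B(y,u/2)$ and $2u'>\kappa'u$, and the same holds with the roles exchanged. The box and the pair determine the strands. So each pair completes a number of frames which is bounded independently of $m$. The number of interfaces crossing $\An$ has a bounded second moment, by RSW and BK. By Step 2, the right side of \eqref{eq:frames} is thus bounded independently of $m$. We conclude by letting $s\to\infty$ and then $m\to\infty$.
\end{proof}

A scale $s$ is \emph{regular at $z$} if $\An_{x,s}$ is regular, where $x$ is the point of $s\ZZ^2$ nearest to $z$. We next find many regular scales at all points at once. Independence across scales is used in the same way for conformal loop ensembles in \cite{MY26}.

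\begin{lemma}\label{le:many}
Let $\rho$ be large and $\rho'\ge\rho$. With probability at least $1-C(\rho/\rho')^{1/5}$, every $z\in B(y,\rho')$ has at least $c\log(\rho'/\rho)-1$ regular scales in $[\rho,\rho'/K]$. This event depends only on the sites in $B(y,2\rho')$.
\end{lemma}

\begin{proof}
There are $m\ge\log_K(\rho'/\rho)-2$ scales in the interval, and the annuli associated with a point are disjoint. Fewer than $m/10$ of them are regular with probability at most $2^mK^{-9m/4}\le K^{-11m/5}$. There are at most $C(\rho'/\rho)^2$ different sequences of annuli.
\end{proof}

\begin{lemma}\label{le:reroute}
Let $A\subseteq G[X]$, and suppose that each edge of $G[X]$ cut by $A$ lies in $B(z,\rho)$ for some $z\in P$, where $|P|\le k$. Let $P_0\subseteq P$. Suppose that each $z\in P_0$ has $B(z,\rho')\subseteq X$ and has at least $2k+1$ regular scales in $[\rho,\rho'/K]$. Then there are at most $k$ boxes, of radius at most $\rho'$ and at mutual distance more than $2$, with the following properties.
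\begin{enumerate}[(i)]
\item Their interiors contain the sites of $B(z,\rho)$ for all $z\in P_0$, and no cut edge meets their rims.
\item For each of these boxes $B$, consider the paths in $G[B]$ from a rim site in $A$ to a rim site not in $A$. If there are any, then at least $\rho^{3/4-\eps}$ edges lie on all of them.
\end{enumerate}
\end{lemma}

\begin{proof}
For $z\in P_0$, choose a regular scale $s$ such that no point of $P$ has distance from $z$ in $(s/2,2Ks]$. This is possible since each point excludes at most two scales. Select the point $z$ with the largest $s$, discard the points of $P_0$ within distance $s/2$ of it, and repeat. For each selected point take the outer box of its annulus. Two selected points are more than $2Ks$ apart, where $s$ is the larger of their scales, so the boxes are separated. If $z'\in P$ is within distance $s/2$ of a selected point $z$, then $B(z',\rho)$ lies in the inner box of the annulus. Otherwise it is disjoint from the outer box. This proves (i), and shows that no cut edge meets the annulus.

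A path as in (ii) contains a cut edge, so it visits the inner box. Its first and last pieces are crossings of the annulus, one in $A$ and one disjoint from $A$. They belong to different crossing clusters. By regularity there are exactly two crossing clusters, and the path uses all bridges of both.
\end{proof}

\subsection{Transferring a sweep}\label{se:transfer}

\begin{proposition}\label{pr:transfer}
Fix $R\ge2$, an integer $k\ge0$ and $\eta>0$. For all sufficiently large $r$ and $r'$,
\[
 \p\big[\wv_r(G[\Lambda_{4Rr}])\le k\big]\le\p\big[\we_{2r'}(G[\Lambda_{Rr'}])\le k\big]+\eta .
\]
\end{proposition}

\begin{proof}
After rescaling, we have configurations $\omega,\omega'$ of meshes $1/r,1/r'$ in the Euclidean disc of radius $4R$, with closed sites outside. Let $\rho'=1/(20k+20)$, and let $\delta<1/16$ be small. For small meshes we can couple $\omega$ and $\omega'$ so that the following hold with probability at least $1-\eta$.
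\begin{enumerate}[(a)]
\item Each loop of either configuration is within distance $\delta$ of a loop of the other.
\item In $\omega'$, each point of $\Lambda_{R+1}$ has at least $2k+1$ regular scales in $[5\delta,\rho'/K]$, measured in the new units.
\item In neither configuration are two distinct loops of diameter at least $1/2$ within distance $2\delta$ of each other.
\end{enumerate}
Here (a) follows from the scaling limit and (b) from Lemma~\ref{le:many}. For (c), RSW gives $a>0$ such that with high probability each such loop reaches distance $a$ from the boundary of the disc. Two close loops then produce at least $ca/\delta$ squares of the $\delta$-grid with four arms to distance $a/4$. The expected number of such squares is at most $\delta^{-3/4+o(1)}$, so this is unlikely for small $\delta$.

Assume (a)--(c). For each loop of $\omega$, choose a partner loop in $\omega'$ as in (a), and a homeomorphism onto it which moves points by at most $2\delta$. The loops are disjoint. We can therefore extend these maps to a continuous map $\Phi$ on the hexagonal lattice of $\omega$ which moves points by at most $3\delta$ and avoids the sites of $\omega'$. By (c), each loop of $\omega'$ of diameter at least $1$ is the partner of exactly one loop of $\omega$.

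Let $A$ be a set of open sites of $\omega$. The boundary of the union of its hexagons is a cycle modulo two, made of interface edges and of the duals of cut edges. Let $\widehat A$ be the set of open sites of $\omega'$ about which the image of this cycle under $\Phi$ has odd winding number. This operation has three properties.
\begin{itemize}
\item An edge between open sites of $\omega'$ meets no loop of $\omega'$. So each edge cut by $\widehat A$ lies within distance $5\delta$ of any cover for $A$.
\item It commutes with symmetric differences, and it increases diameters by at most $8\delta$.
\item If $A$ consists of all open sites, then $\widehat A$ is a union of clusters which includes all clusters of diameter at least $1$. Indeed, such a cluster is surrounded by an odd number of loops, each of diameter at least $1$.
\end{itemize}

Now let $(A_i)$ be a $1$-sweep of $\omega$ with vertex costs at most $k$. Apply Lemma~\ref{le:reroute} to $\widehat A_i$, where $P$ is a smallest cover for $A_i$, $P_0=P\cap\Lambda_{R+1}$ and $\rho=5\delta$. In each of the boxes, remove one of the edges given by (ii), if needed. Replace $\widehat A_i$ inside the box by the sites which remain connected there to a rim site of $\widehat A_i$. This does not change the rim and leaves at most one cut edge in the box. Let $A_i'$ be the restriction of the result to $\Lambda_R$. Its edge cost in this box is at most $k$.

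The set $A_i'\sd A_{i-1}'$ is covered by a set of diameter $1+8\delta$ and $2k$ boxes of radius $\rho'$, so its components have diameter at most $2$. By Lemma~\ref{le:sweeps}(ii) we can interpolate between the sets $A_i'$ with steps of diameter $2$ and edge costs at most $k$. Finally we add the missing clusters, which have diameter less than $1$, one at a time.
\end{proof}

\section{The barrier constant}\label{sec:barrier}

In this section we prove Theorem~\ref{th:barrier} and Proposition~\ref{pr:clusters}. Let $Y(r,R)=\we_r(G[\Lambda_{Rr}])$, and define its median to be the least integer $k$ with $\p[Y(r,R)\le k]\ge1/2$. Set
\begin{equation}\label{eq:Z}
 \mathfrak m(R)=\limsup_{r\to\infty}\operatorname{median}Y(r,R),\qquad
 Z=\limsup_{R\to\infty}\frac{\mathfrak m(R)}{\log R}.
\end{equation}

\subsection{Upper bound}

\begin{proposition}\label{pr:upper}
We have $Z<\infty$. For all $\eps,\lambda>0$ there is $C$ such that, for all $x$ and all $1/2\le r\le s$,
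\[
 \E\exp\big(\lambda\we_r(G[B(x,s)])\big)\le C(s/r)^{\lambda(Z+\eps)+3}.
\]
\end{proposition}

We first show that exponential moments are submultiplicative over scales.

\begin{lemma}\label{le:chain}
Let $r\ge R\ge32$ and $\lambda>0$, and let
\[
 \psi=\sup_{y,\ \rho\ge r}\log\E\exp\big(4\lambda\we_\rho(G[B(y,2R\rho)])\big).
\]
There is $C_\lambda$, depending only on $\lambda$, such that for all $m\ge1$,
\[
 \log\E\exp\big(\lambda\we_r(G[B(x,2R^mr)])\big)\le m(\psi/4+2\log R+C_\lambda).
\]
\end{lemma}

\begin{proof}
Let $s_j=R^{m-j}r$. Iterating Lemma~\ref{le:sweeps}(iv) bounds the width by the maximum of $X_0+\dots+X_{m-1}$, where
\[
 X_j=\we_{s_{j+1}}(G[B(y_j,2s_j)])+N(y_j,s_j).
\]
The maximum is over the at most $(CR^2)^m$ sequences with $y_0=x$, $y_{j+1}\in s_{j+1}\ZZ^2$ and $|y_{j+1}-y_j|\le3s_j$.

Fix a sequence, and let $z=y_{m-1}$ and $\rho_j=8s_{j+2}$. Let $X_j^\circ\le X_j$ be the value of $X_j$ when all sites of $B(z,\rho_j)$ are closed. The set $U(z,\rho_j)$ has diameter at most $s_{j+1}$. By Lemma~\ref{le:sweeps}(iii), closing these sites lowers the width by at most $N(z,\rho_j)$. It lowers $N(y_j,s_j)$ by at most the same amount, since a crossing which visits $B(z,\rho_j)$ also crosses $\An(z;\rho_j,2\rho_j)$. Thus
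\[
 X_j\le X_j':=X_j^\circ+2N(z,\rho_j)\le X_j+2N(z,\rho_j).
\]
The variable $X_j'$ depends only on $\An(z;8s_{j+2},8s_j)$, so the $X_j'$ with $j$ of a given parity are independent. The Cauchy--Schwarz inequality and Lemma~\ref{le:N} give
\[
 \E e^{\lambda\sum_jX_j'}\le\prod_j\big(\E e^{2\lambda X_j'}\big)^{1/2}\le e^{m(\psi/4+C_\lambda)}.
\]
It remains to sum over the sequences.
\end{proof}

When $R=32$, Lemma~\ref{le:sweeps}(iii) bounds the width in the definition of $\psi$ by a sum of boundedly many variables $N(\cdot,\rho/4)$, so $\psi$ is bounded uniformly in $r$. By Lemma~\ref{le:sweeps}(iv), passing from a bounded resolution to a smaller one costs a constant. Hence
\begin{equation}\label{eq:apriori}
 \E e^{\lambda Y(r,R)}\le(2R)^{C_\lambda}\qquad\text{for all }r\ge1/2,\ R\ge1 .
\end{equation}
In particular $Z<\infty$. We now show that the median controls the upper tail.

\begin{lemma}\label{le:conc}
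Fix $\eps,b>0$. If $R$ is large, and $r$ is large in terms of $R$, then $\p[Y(r,R)>(Z+\eps)\log R]\le R^{-b}$.
\end{lemma}

\begin{proof}
Choose $a>0$ so that $k=\mathfrak m(R^{1+a})$ is at most $(Z+\eps/2)\log R$ for large $R$. The box $\Lambda_{R^{1+a}r}$ contains $cR^{2a}$ disjoint translates of $\Lambda_{Rr}$. For large $r$, the probability $p=\p[Y(r,R)>k]$ thus satisfies $(1-p)^{cR^{2a}}\ge1/2$, and so $p\le CR^{-2a}$.

Let $\Delta$ be the maximum of $N(y,s)$ over the powers of two $s\in[r/16,Rr]$ and $y\in s\ZZ^2\cap\Lambda_{2Rr}$. There are at most $CR^2$ such pairs. Start with $H_0=G[\Lambda_{Rr}]$. As long as $\we_r(H_i)>k$, choose a subgraph $F_i\subseteq H_i$ with $\we_r(F_i)>k$ and of least diameter $d$. Note that $d>r$. Cover $F_i$ by boundedly many sets $U(y,s)$ with $d/16<s\le d/8$, and remove these sets from $H_i$ to obtain $H_{i+1}$. They have diameter less than $d$, so each of them meets $H_i$ in a graph of width at most $k$.

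If this procedure stops within $M$ rounds, then $Y(r,R)\le k+CM\Delta$ by Lemma~\ref{le:sweeps}(iii). Otherwise the $F_i$ are $M$ disjoint witnesses of the increasing event $\{Y(r,R)>k\}$, which has probability at most $p^M$ by BK. Take $M=\lceil b/a\rceil$. By Lemma~\ref{le:N}, the probability that $CM\Delta>(\eps/2)\log R$ decays faster than any power of $R$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:upper}]
By Lemma~\ref{le:conc}, \eqref{eq:apriori} and Cauchy--Schwarz, we have $\E e^{4\lambda Y(\rho,3R)}\le2(3R)^{4\lambda(Z+\eps)}$ for large $R$ and all $\rho\ge r_0(R)$. For $r\ge r_0(R)$ and $R$ large enough, the right side in Lemma~\ref{le:chain} is then at most $m(\lambda(Z+\eps)+3)\log R$. Rounding $s/r$ up to a power of $R$, and passing to $r<r_0(R)$, only changes $C$.
\end{proof}

\subsection{Lower bound}

A \emph{test component} for $(y,t)$ is a component of $G[B(y,4t)]$ which contains a path from $B(y,t)$ to the outside of $B(y,2t)$.

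\begin{proposition}\label{pr:lower}
We have $Z>0$. For each $\eps>0$ there are $c,C$ such that the following holds for all $y$ and all $1/2\le r\le s\le t$. With probability at least $1-Ce^{-ct/s}$, every test component $F$ for $(y,t)$ satisfies
\[
 \wv_r(F)\ge(Z-\eps)\log(s/r)-C .
\]
\end{proposition}

Fix the resolution $r$. Call $(y,t)$ \emph{$h$-rich} if all its test components have $\wv_r\ge h$. Let $\CH(s,h)$ be the increasing event that $G[\Lambda_{2s}]$ has a connected subgraph with $\wv_r\ge h$ which contains a circuit around $\Lambda_s$.

\begin{lemma}\label{le:rich}
If $s\ge10$ and $\p[\CH(s,h)]\ge p$, then $(y,t)$ is $h$-rich with probability at least $1-Ce^{-cpt/s}$. The constants are absolute.
\end{lemma}

\begin{proof}
We may assume that $t/s$ is large. A test component crosses $y+[t,2t]\times[-2t,2t]$ from left to right, or crosses one of the three rotations of this rectangle about $y$. We treat the first case. Let $\gamma_1$ be the lowest open crossing, $\gamma_2$ the lowest open crossing strictly above it, and so on. Every open crossing meets some $\gamma_i$, and the expected number of these paths is bounded. Given $\gamma_1,\dots,\gamma_i$, the sites above $\gamma_i$ are independent.

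Choose $ct/s$ vertical slabs of width $6s$ in the middle third of the rectangle, at mutual distance at least $100s$. In each slab, let $z$ be a highest site of $\gamma_i$. Choose a site $x$ such that $B(x,2s)$ lies in the slab, strictly above the height of $z$, and inside $B(z,10s)$. Resample the sites on and below $\gamma_i$. Call the slab \emph{successful} if the new configuration has
\begin{itemize}
\item the translate of $\CH(s,h)$ to $x$,
\item an open circuit in $\An(z;10s,20s)$, and
\item an open path from $B(x,s)$ to the rim of $B(z,20s)$.
\end{itemize}
The slabs are successful independently, each with probability at least $cp$ by FKG. In a successful slab, the subgraph given by $\CH(s,h)$ lies above $\gamma_i$ and is joined to $\gamma_i$ within $B(z,20s)$. If we stop the joining path when it first reaches $\gamma_i$, it uses no resampled site before its end. So the connection is present in the original configuration. A union bound over $i$ finishes the proof.
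\end{proof}

\begin{lemma}\label{le:positive}
We have $Z>0$.
\end{lemma}

\begin{proof}
We use the three-branch argument of \cite{Par78}. Suppose that a graph has three disjoint connected subgraphs of cutwidth at least $h\ge1$, any two of which are joined by a path avoiding the third. In an ordering of the vertices, choose for each subgraph a time at which $h$ of its edges are cut. At the middle one of these times, an edge of the other two subgraphs or of the path joining them is also cut. So the graph has cutwidth at least $h+1$.

Define $\CH'(s,h)$ like $\CH(s,h)$ but with cutwidth, and suppose that its probability is at least $p$. In the proof of Lemma~\ref{le:rich} take $y=0$ and $t=Cs/p$. With probability at least $c$, the crossing $\gamma_1$ exists and has three successful slabs. Then $G[\Lambda_{4t}]$ has a connected subgraph of cutwidth at least $h+1$ which crosses the rectangle. By RSW and FKG we get $\p[\CH'(4t,h+1)]\ge p_0$, where $p_0>0$ is absolute. Decreasing $p_0$ if necessary, we can start from $h=1$ and iterate with $p=p_0$. This shows that $\p[\cw(G[\Lambda_{C^h}])\ge h]\ge p_0$ for all $h$. Proposition~\ref{pr:upper} now forces $Z\ge1/\log C$.
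\end{proof}

The next lemma is the deterministic reason why widths at different scales add up.

\begin{lemma}\label{le:super}
There is an absolute constant $C_0$ with the following property. Let $k\ge1$, $t\ge10r$ and $S\ge10t$. Suppose that $(y,t)$ is $h$-rich and $N(y,4t)\le\Delta$ for all $y\in t\ZZ^2\cap\Lambda_{S+t}$. Let $\Gamma$ be a component of $G[\Lambda_S]$ with $\wv_{C_0k^2t}(\Gamma)\ge k$. Then the component $\Gamma^+\supseteq\Gamma$ of $G[\Lambda_{2S}]$ satisfies $\wv_r(\Gamma^+)\ge h+k-\Delta$.
\end{lemma}

\begin{proof}
Suppose that $(A_i)$ is an $r$-sweep of $\Gamma^+$ with vertex costs less than $h+k-\Delta$. Call a time $i$ \emph{heavy} if, for one of the points $y$, the cut edges inside $B(y,4t)$ cannot be covered by fewer than $h$ vertices. The cut edges disjoint from this box then have a cover of size less than $k-\Delta$. So $A_i^*=A_i\setminus U(y,4t)$ has vertex cost less than $k$. Mark the heavy times. Also mark the first and last times, at which we set $A_i^*=A_i$.

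Let $i<i'$ be consecutive marked times. We claim that the components of $(A_i^*\sd A_{i'}^*)\cap\Gamma$ have diameter at most $Ckt$. A larger component contains a path from some $B(y,t)$ to the outside of $B(y,2t)$ such that $B(y,4t)$ avoids the two covers and the two removed sets. Let $F\subseteq\Gamma^+$ be the test component containing this path. It has no cut edge at time $i$ or $i'$, so it is contained in one of $A_i,A_{i'}$ and is disjoint from the other. The sets between these times give an $r$-sweep of $F$, possibly reversed. If $h>0$, richness produces a heavy time strictly between $i$ and $i'$. If $h\le0$, every time is heavy, and $i'>i+1$ because $\diam F>r$. Both cases are contradictions, and the claim follows.

Lemma~\ref{le:sweeps}(ii) now turns the sets $A_i^*\cap\Gamma$ into a $C_0k^2t$-sweep of $\Gamma$ with vertex costs less than $k$. This contradicts the hypothesis.
\end{proof}

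\begin{proof}[Proof of Proposition~\ref{pr:lower}]
Fix a small $a>0$. By \eqref{eq:Z} and Lemma~\ref{le:positive}, there are arbitrarily large $R$ for which $k=\mathfrak m(R)$ satisfies
\[
 (1-a/2)Z\log R\le k\le2Z\log R .
\]
Fix such an $R$. There are arbitrarily large $r'$ with $\p[Y(2r',R)\le k-1]<1/2$. Proposition~\ref{pr:transfer}, with $2R$ in place of $R$, shows that for \emph{all} large $\rho$,
\[
 \p\big[\wv_\rho(G[\Lambda_{8R\rho}])\ge k\big]\ge1/4 .
\]
By Proposition~\ref{pr:upper} with large $\lambda$ and a union bound, the probability that some subgraph of this box of diameter at most $R^{1-a}\rho$ has $\we_\rho\ge k$ tends to zero as $R\to\infty$, uniformly in $\rho$. So with probability at least $1/5$ there is a component $\Gamma$ of $G[\Lambda_{8R\rho}]$ with $\wv_\rho(\Gamma)\ge k$ and $\diam\Gamma\ge R^{1-a}\rho$.

Let $p=R^{-3a}$. We claim that there is $s_0$, depending on $R$, such that for $s\ge\max(r,s_0)$,
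\begin{equation}\label{eq:recursion}
 \p[\CH(s,h)]\ge p\quad\Longrightarrow\quad\p\big[\CH(16R^{1+5a}s,\ h+k-a\log R)\big]\ge p .
\end{equation}
Put $t=R^{4a}s$, $\rho=R^{5a}s\ge C_0k^2t$, $S=8R\rho$ and $\Delta=a\log R$. By Lemmas~\ref{le:N} and~\ref{le:rich}, the conditions on the points $y$ in Lemma~\ref{le:super} hold with probability tending to one as $R\to\infty$. So with probability at least $1/6$, the graph $G[\Lambda_{2S}]$ has a connected subgraph with $\wv_r\ge h+k-\Delta$ and diameter at least $R^{1-a}\rho$.

Such a subgraph crosses one of $CR^{2a}$ fixed annuli $\An(x;u,2u)$ with $u=R^{1-a}\rho/10$. For one of these annuli, the increasing event that it is crossed by a connected subgraph of $G[\Lambda_{2S}]$ of this width has probability at least $cR^{-2a}$. Ask also for an open circuit in this annulus, an open path from $B(x,u)$ to the rim of $\Lambda_{4S}$, and an open circuit in $\An(0;2S,4S)$. By FKG we obtain $\p[\CH(2S,h+k-\Delta)]\ge cR^{-5a/2}\ge p$. This proves \eqref{eq:recursion}.

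By RSW we can start the recursion from $s=\max(r,s_0)$ and $h=0$. In each step, the increase in $h$ is at least $Z-O(a)$ times the increase in $\log s$. The proposition follows by applying Lemma~\ref{le:rich} at the last value below the given $s$. If there is no such value, the claimed bound is trivial for large $C$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:barrier}}

We record the two bounds in a form which will also be used in Section~\ref{sec:relax}.

\begin{proposition}\label{pr:uniform}
Fix $\eps>0$. With overwhelming probability, the following hold for all sites $y\in\Lambda_{n^2}$, all integers $1\le t\le n^2$ and all $r\in[1/2,t]$.
\begin{enumerate}[(i)]
\item $\we_r(G[B(y,t)])\le Z\log(t/r)+\eps\log n$.
\item $\wv_r(F)\ge Z\log(t/r)-\eps\log n$ for each test component $F$ for $(y,t)$.
\end{enumerate}
Moreover, with overwhelming probability, $N(x,s)\le\Delta_n:=(\log n)^{2/3}$ for all $x\in\Lambda_{n^2}$ and $2\le s\le n^2$, and some cluster of $G$ of diameter at least $n^{1-\eps}$ is contained in $\Lambda_{n/2}$.
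\end{proposition}

\begin{proof}
By monotonicity it suffices to consider dyadic $r$. Part (i) follows from Proposition~\ref{pr:upper} with large $\lambda$ and a union bound. For (ii), apply Proposition~\ref{pr:lower} with $s=tn^{-\eps/(2Z)}$; if $s<r$ the bound is trivial. The claim about $N$ follows from Lemma~\ref{le:N}, since the annuli contain only polynomially many different sets of sites. The last claim follows by applying RSW in $cn^{2\eps}$ disjoint boxes.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:clusters} and Theorem~\ref{th:barrier}]
Let $H$ be a cluster of diameter $d\ge10$, and let $y\in H$. Then $H\subseteq B(y,\lceil d\rceil)$, and $H$ contains a test component for $(y,\lfloor d/5\rfloor)$. Clusters with $d<10$ have bounded cutwidth. So Proposition~\ref{pr:clusters} follows from Proposition~\ref{pr:uniform} with $r=1/2$ and \eqref{eq:sandwich}. For Theorem~\ref{th:barrier}, use (i) for the whole box, the lower bound for a cluster of diameter at least $n^{1-\eps}$, and the Borel--Cantelli lemma.
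\end{proof}

\section{The relaxation time}\label{sec:relax}

We now prove Theorem~\ref{th:relax}. Since $\beta\ge c\log n$, the quantity $I(\beta,n)$ is of order $\beta\log n$. Errors of size $O(\log n)$ or $O(\beta\Delta_n)$ in $\log\trel$ are therefore negligible. Two standard facts will be used. The relaxation time of a graph is the maximum of those of its components. Deleting $t$ edges, or fixing spins across $t$ boundary edges, multiplies the measure by a factor $e^{O(\beta t)}$, and hence changes $\log\trel$ by $O(\beta t)$.

\subsection{Upper bound}

We use the method of interpolating between two independent configurations, as in \cite{BKMP05}. The difference is that we resample a box around each cut, which lets the broken edge choose its own position.

Fix $k\ge1$ and $L\ge2$, and let $H$ be a finite subgraph of $G$. Consider a set $A\subseteq H$ and a family $\FB$ of at most $k$ boxes at mutual distance more than $2$. We call $(A,\FB)$ \emph{admissible} if the following hold.
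\begin{itemize}
\item Each edge of $H$ cut by $A$ lies in the interior of a box of $\FB$.
\item In each box, if there are paths of $H$ from a rim site in $A$ to a rim site not in $A$, then at least $L$ edges lie on all of them.
\end{itemize}
Let $\sigma,\sigma'$ be independent samples from the Ising measure $\pi$ on $H$. Outside the interiors of the boxes, the \emph{hybrid} $\tau(A,\FB)$ equals $\sigma'$ on $A$ and $\sigma$ off $A$. In each interior it is sampled from the conditional law given the rim, using an independent random variable attached to that box.

\begin{lemma}\label{le:hybrid}
If $(A,\FB)$ is admissible, then the law of $\tau(A,\FB)$ has density at most $M:=(16/\min(1,qL))^k$ with respect to $\pi$.
\end{lemma}

\begin{proof}
Let $X$ and $Y$ be the parts of $A$ and $H\setminus A$ outside the interiors. We have to show that the marginals satisfy $\pi(\tau_X)\pi(\tau_Y)\le M\pi(\tau_X,\tau_Y)$.

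Consider a box in which the paths exist, and order the edges common to them along one such path. The part of $H$ between the first and last of these edges contains no rim site, since otherwise one of the two edges could be avoided. So this middle part is attached to the rest of $H$ by these two edges only. Summing over its spins replaces it by a single ferromagnetic edge. Its spin correlation $\vartheta$ is a product over the pieces in series, so $\vartheta\le(\tanh\beta)^L\le e^{-qL}$. The weight for breaking the new edge is
\[
 \frac{1-\vartheta}{1+\vartheta}\ge q_*:=\tfrac14\min(1,qL).
\]
Do this in every box. The remaining sites split into sets $X'\supseteq X$ and $Y'\supseteq Y$ which are joined only by the at most $k$ new edges. Their joint law is
\[
 \pi(x,y)=z^{-1}\pi_{X'}(x)\pi_{Y'}(y)W(x,y),\qquad q_*^k\le W\le1,
\]
where $\pi_{X'},\pi_{Y'}$ are the Ising measures on the two graphs and $z$ is a normalization. We have $W=1$ when all ends of the new edges are plus, so $z\ge4^{-k}$ by FKG. Also $\pi(x)\le\pi_{X'}(x)/z$ and $\pi(y)\le\pi_{Y'}(y)/z$. Therefore $\pi(x)\pi(y)\le(4/q_*)^k\pi(x,y)$. Summing over the spins outside $X\cup Y$ completes the proof.
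\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{th:relax}]
Fix a small $\eps>0$, which we also use in the definition of regular annuli. Let $\gamma>0$ be small in terms of $\eps$. Put $s_j=n^{\eps+j\gamma}$, up to the first index at which $s_j\ge2n$, and let $k=\lceil(Z+\eps)\gamma\log n\rceil$. Let $T(s)$ be the largest relaxation time of a subgraph of $G_n$ of diameter at most $s$.

By \cite{BKMP05}, a graph $H$ of bounded degree has $\trel(H)\le|H|e^{C\beta(\cw(H)+1)}$. Proposition~\ref{pr:uniform} thus gives $\log T(s_0)\le C\eps\beta\log n$. We will show that almost surely, for large $n$,
\begin{equation}\label{eq:Tstep}
 \log T(s_{j+1})\le\log T(s_j)+k\Big(2\beta-\frac34\log s_j+3\eps\log n\Big)_++o(\beta\log n).
\end{equation}
The number of indices is bounded. Summing over them gives $\log\trel(G_n)\le ZI(\beta,n)+O(\eps)\beta\log n$, as required.

\emph{Step 1: exceptional boxes.} Let $r=s_j/\log^2n$, $\rho=rn^{-\eps/2}$ and $L=\rho^{3/4-\eps}$. Then $\log L\ge\frac34\log s_j-3\eps\log n$. For $x\in r\ZZ^2$, call $B(x,r)$ \emph{poor} if one of its points has fewer than $2k+1$ regular scales in $[\rho,r/K]$. For small $\gamma$, Lemma~\ref{le:many} shows that this has probability at most $Cn^{-\eps/10}$. A box of radius $2s_{j+1}$ meets at most $n^{3\gamma}\le n^{\eps/20}$ of these boxes, and the events split into boundedly many independent families. So there is a constant $C_1$ such that almost surely, for large $n$, each subset of $\Lambda_n$ of diameter at most $s_{j+1}$ meets at most $C_1$ poor boxes.

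Take a subgraph of $G_n$ of diameter at most $s_{j+1}$. For each poor box $B(x,r)$ that it meets, delete the edges leaving $U(x,r)$. This changes $\log\trel$ by $O(\beta\Delta_n)$. The parts inside the sets $U(x,r)$ have diameter at most $s_j$. It remains to treat the rest, which we call $H$ and which meets no poor box.

\emph{Step 2: a sequence of admissible pairs.} Fix $y\in H$. By Proposition~\ref{pr:uniform} and Lemma~\ref{le:sweeps}(i), the graph $G[B(y,2s_{j+1})]$ has an increasing $r$-sweep $(A_i)$ with edge costs at most $k$ and at most $n^C$ steps. Apply Lemma~\ref{le:reroute} to $A_i$ with $\rho'=r$, where $P$ contains one end of each cut edge and $P_0=P\cap H$. We obtain families $\FB_i$ such that $(A_i\cap H,\FB_i)$ is admissible. The first and last families are empty.

To pass from $i-1$ to $i$, consider the boxes of $\FB_{i-1}$ and $\FB_i$ together with a box of radius $r$ containing $A_i\setminus A_{i-1}$. Form groups by joining boxes at distance at most $2$. Each group has diameter at most $Ckr$. Switch the set and the boxes from their old values to their new values one group at a time, beginning with the groups in which the number of boxes decreases. Every intermediate pair has at most $k$ boxes. It agrees near each group with one of the two original pairs, so it is admissible. We have obtained at most $n^C$ admissible pairs whose hybrids $\tau_l$ lead from $\sigma$ to $\sigma'$. Two consecutive hybrids agree outside one group.

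\emph{Step 3: the variance.} Consider two consecutive hybrids $\tau_{l-1},\tau_l$. They agree outside a set $V=H\cap U(x,Ckr)$, which has diameter at most $s_j$ and at most $\Delta_n$ boundary edges. Given $f$, let $g$ be its conditional expectation given the spins outside $V$. Then $g(\tau_{l-1})=g(\tau_l)$, so Lemma~\ref{le:hybrid} gives
\[
 \E\big(f(\tau_l)-f(\tau_{l-1})\big)^2\le4M\pi[(f-g)^2]\le4Me^{C\beta\Delta_n}T(s_j)\CE(f).
\]
By Cauchy--Schwarz,
\[
 2\Var_\pi f=\E\big(f(\sigma)-f(\sigma')\big)^2\le n^CMe^{C\beta\Delta_n}T(s_j)\CE(f).
\]
Since $\log M=k(2\beta-\log L)_++O(\log n)$, this proves \eqref{eq:Tstep}.
\end{proof}

\subsection{Lower bound}

A typical configuration may have a large number of broken edges, so the energy itself does not provide a bottleneck. We will discard, scale by scale, the broken edges which do not affect the connections at that scale. This is similar in spirit to the multiscale decoding used by Bravyi and Haah \cite{BH13} for a quantum code with a logarithmic barrier.

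Fix a small $\gamma>0$ and let $\theta=5/4-\gamma$. For a set $D$ of sites, let $\CA_D(x;a,b)$ be the event that closing some subset of $D$ produces four alternating arms across $\An(x;a,b)$. The set of \emph{$r$-important} sites of $D$ is
\[
 S_r(D)=\{x\in D:\CA_D(x;2,r)\text{ holds}\}.
\]
It increases with $D$ and decreases with $r$. Let $\bD$ contain each site with probability $p$, independently of each other and of the percolation.

\begin{lemma}\label{le:important}
There are $c,C$, depending on $\gamma$, such that if $pr^{2-\theta}\le c$ and $t\ge1$ is an integer with $8t\le r\le s$, then
\[
 \p\big[|S_r(\bD)\cap B(y,s)|\ge t\big]\le\big(Ct^Cps^2r^{-\theta}\big)^t .
\]
\end{lemma}

\begin{proof}
We first prove a weak form of near-critical stability \cite{Kes87,GPS18}:
\begin{equation}\label{eq:stable}
 \p[\CA_\bD(x;a,b)]\le C(a/b)^\theta\qquad\text{for }2\le a\le b\le r .
\end{equation}
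By \eqref{eq:arms}, there are $Q$ and $a_0$ such that $\alpha_4(2a,Qa/2)\le Q^{-\theta}/2$ for $a\ge a_0$. By independence it suffices to show that $\p[\CA_\bD(x;a,Qa)]\le Q^{-\theta}$ for $a_0\le a\le r$. By induction we may assume \eqref{eq:stable} for outer radii up to $a/2$, with a constant depending only on $Q$ and $a_0$.

Suppose that $\CA_\bD(x;a,Qa)$ holds but $\An(x;2a,Qa/2)$ does not have four arms. Reopen, one at a time, the sites which were closed in this smaller annulus. At some site $z\in\bD$ the four arms across the larger annulus disappear. Then $z$ lay on all crossings in some closed cluster, which implies $\CA_\bD(z;2,a/2)$. The probability that such a site exists is at most $C(Qa)^2pa^{-\theta}$. This is at most $Q^{-\theta}/2$ if $c$ is small, and \eqref{eq:stable} follows.

Now fix distinct sites $x_1,\dots,x_t$. We use the ball growth construction of \cite{Jer99,San98}. Start with the boxes $B(x_i,2)$ and let all radii grow at exponential rate one. Whenever two boxes meet, replace them by a box which contains both and whose radius is the sum of their radii. The total radius at time $u$ is $2te^u$. Stop at time $\log(r/4t)$. The growth traces at most $2t$ disjoint annuli, which contain none of the $x_i$. If all $x_i$ are $r$-important, then $\CA_\bD$ holds in each of these annuli.

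Let $\ell_e$ be the edge lengths in a minimal spanning tree of the $x_i$. At time $u$ there are at least $1+\#\{e:\ell_e>4te^u\}$ boxes. Integrating in $u$, the sum of the logarithmic ratios of the annuli is at least
\[
 \log\frac r{4t}+\sum_e\log\frac{\min(\ell_e,r)}{4t}.
\]
By \eqref{eq:stable}, all $x_i$ lie in $S_r(\bD)$ with probability at most
\[
 (Ct^Cp)^t\,r^{-\theta}\prod_e\min(\ell_e,r)^{-\theta}.
\]
There are at most $t^t$ labelled trees. For each tree, sum over the positions of the sites, starting from the leaves. Each site contributes at most $Cs^2r^{-\theta}$, because $\theta<2$.
\end{proof}

From now on, let $H\subseteq\Lambda_{n/2}$ be a cluster of $G$ of diameter at least $n^{1-\gamma}$. It exists by Proposition~\ref{pr:uniform}, and $\trel(G_n)\ge\trel(H)$. A \emph{state} is a pair $(\tau,D)$, with $\tau\in\{\pm1\}^H$ and $D\subseteq H$, such that $\tau$ is constant on each component of $H\setminus D$. Call such a component \emph{$r$-large} if its diameter is at least $10r$.

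\begin{lemma}\label{le:round}
Let $D\subseteq H$, $r'\ge r\ge10$ and $S=S_r(D)$.
\begin{enumerate}[(i)]
\item Each component of $H\setminus S$ contains at most one $r$-large component.
\item Each component of $H\setminus S$ of diameter at least $100r'$ contains an $r'$-large component.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that there are two. Choose a minimal set $D'\subseteq D\setminus S$ such that $S\cup D'$ separates them, and let $x\in D'$. After closing $S\cup D'$, the site $x$ is adjacent to two distinct open clusters which both reach distance $r$. So $x\in S$, a contradiction.

(ii) Take $a,b$ in the component with $|a-b|\ge100r'$, and let $\An=\An(a;30r',70r')$. Suppose that $S\cup(D\cap\An)$ separates $a$ from $b$. Choosing a minimal subset of $(D\cap\An)\setminus S$ as in (i) again gives an $r$-important site outside $S$. So some path from $a$ to $b$ avoids $S\cup(D\cap\An)$. Its crossing of $\An$ lies in an $r'$-large component.
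\end{proof}

Given a state, define the \emph{rounding} $\tau^r\in\{\pm1\}^H$ as follows. On a component of $H\setminus S_r(D)$ which contains an $r$-large component, it equals the spin of the latter. Everywhere else it is $+1$. The edges broken in $\tau^r$ are covered by $S_r(D)$. By Lemma~\ref{le:round}, for $r'\ge r$,
\begin{equation}\label{eq:consistent}
 \tau^r=\tau^{r'}\text{ on each connected subset of $H\setminus S_r(D)$ of diameter at least $100r'$.}
\end{equation}

We now define the bottleneck. Set
\[
 r_j=\lceil n^{j\gamma}\rceil,\qquad k=\lfloor(Z-\gamma)\gamma\log n\rfloor,\qquad
 a_j=2\beta-\tfrac34\log r_j-4\gamma\log n .
\]
Let $J$ be the largest index with $r_{J+1}\le n^{1-\gamma}$ and $a_{J+1}\ge\gamma\log n$. We have $J\ge3$ if $\gamma$ is small. All centres $y,y'$ below are sites of $\Lambda_n$.
\begin{itemize}
\item A set $D$ is \emph{crowded} if $|S_{r_{j-2}}(D)\cap B(y,800r_j)|\ge\log^2n$ for some $y$ and some $3\le j\le J+1$.
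\item Every set is \emph{$2$-heavy} at every $y$. For $j\ge3$, the set $D$ is \emph{$j$-heavy} at $y$ if there is $y'\in B(y,400r_j)$ such that $D$ is $(j-1)$-heavy at $y'$ and at least $k$ sites of $S_{r_{j-2}}(D)$ lie in $B(y,400r_j)\setminus B(y',1200r_{j-1})$.
\item A set is \emph{bad} if it is crowded or is $J$-heavy somewhere.
\end{itemize}
These properties are increasing in $D$.

For $y\in H$ and $2\le j\le J$, let $F_j(y)$ be the component of $y$ in $G[B(y,400r_j)]$. It is a test component for $(y,100r_j)$ and has diameter at least $100r_j$. We call it \emph{clean} in a state if it avoids $S_{r_{j-1}}(D)$. In that case $\tau^{r_{j-1}}$ is constant on it, and we call this value its \emph{sign}. A \emph{route} is a sequence of states in which any two consecutive sets $D$ are nested and the two spin configurations agree outside the larger set.

\begin{lemma}\label{le:heavy}
Almost surely, the following holds for large $n$. Consider a route with no crowded set, and let $2\le j\le J$. Suppose that $F_j(y)$ is clean at times $i<i'$ and has different signs at these times. Then $D$ is $j$-heavy at $y$ at some time strictly between $i$ and $i'$.
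\end{lemma}

\begin{proof}
For $j=2$ we only have to rule out $i'=i+1$. Let $D\subseteq D'$ be the two sets, in either order in time. By Lemma~\ref{le:round}, $F_2(y)$ is joined to an $r_1$-large component of $H\setminus D'$ by a path avoiding $S_{r_1}(D')\supseteq S_{r_1}(D)$. This component lies in an $r_1$-large component of $H\setminus D$, and the two configurations agree on it. So the signs are equal.

Let $j\ge3$ and $F=F_j(y)$, and suppose that the conclusion fails. We follow the proof of Lemma~\ref{le:super}. Mark each time strictly between $i$ and $i'$ at which $D$ is $(j-1)$-heavy at some $y'\in B(y,400r_j)$. At such a time, let $A^*$ be the set of sites in $F\setminus U(y',1200r_{j-1})$ where $\tau^{r_{j-2}}$ equals the sign of $F$ at time $i'$. Since $D$ is not $j$-heavy at $y$, the vertex cost of $A^*$ in $F$ is at most $k+\Delta_n$. Also mark $i$ and $i'$, with $A^*=\varnothing$ and $A^*=F$ respectively.

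Consider two consecutive marked times. We claim that the components of the symmetric difference of the two sets $A^*$ have diameter at most $Cr_{j-1}\log^2n$. Since the sets $D$ are not crowded, a larger component contains a site $x$ such that $B(x,400r_{j-1})$ avoids $S_{r_{j-2}}(D)$ and the removed set $U$ at both times. Then $F_{j-1}(x)$ is clean at both times. At each of them, its sign equals the final sign of $F$ exactly when $x\in A^*$. At the intermediate marked times this is the definition of $A^*$, and at $i$ and $i'$ it follows from \eqref{eq:consistent}. So the two signs of $F_{j-1}(x)$ differ. By induction there is a marked time strictly in between. This is a contradiction, which proves the claim.

By Lemma~\ref{le:sweeps}(ii), the graph $F$ has a sweep at resolution $r_{j-1}\log^4n$ with vertex costs at most $k+\Delta_n$. This contradicts Proposition~\ref{pr:uniform}(ii) with $\eps=\gamma^2/2$.
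\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{th:relax}]
Assign each edge of the lattice to one of its ends so that each site receives three edges. For $\tau\in\{\pm1\}^H$, let $D(\tau)$ be the set of sites which receive a broken edge. Then $(\tau,D(\tau))$ is a state. Let $V_v\subseteq H$ consist of $v$ and its neighbours, and let
\[
 \CB=\{\tau:D(\tau)\cup V_v\text{ is bad for some }v\in H\}.
\]
This set is invariant under $\tau\mapsto-\tau$.

\emph{Step 1: $\CB$ is a bottleneck.} Suppose that a sequence of single flips leads from some $\sigma$ to $-\sigma$ and avoids $\CB$. When $\tau$ is flipped at $v$, insert the state $(\tau,D(\tau)\cup V_v)$ between the states before and after the flip. This gives a route with no bad set. Since $D(\sigma)$ is not crowded and $\diam H\ge r_{J+1}$, there is $y\in H$ for which $F_J(y)$ is clean in the first state. In the last state it is clean with the opposite sign. This contradicts Lemma~\ref{le:heavy}.

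Hence no component of $\CB^c$ under single flips is its own negative. There is therefore an odd function $f$ which vanishes on $\CB$ and is constantly $+1$ or $-1$ on each component of $\CB^c$. It has $\Var_\pi f=1-\pi(\CB)$ and $\CE(f)\le|H|\pi(\CB)$, so
\begin{equation}\label{eq:bottleneck}
 \trel(H)\ge\frac{1-\pi(\CB)}{|H|\,\pi(\CB)}.
\end{equation}

\emph{Step 2: the probability of $\CB$.} In the random-cluster coupling of the Ising model, every broken edge is closed. Each edge is closed with conditional probability at most $2q$ given the other edges \cite{Gri06}. So $D(\tau)$ is stochastically dominated by $\bD$ with $p=6q$. Since $|V_v|\le7$,
\begin{equation}\label{eq:dominate}
 \pi(\CB)\le|H|\,p^{-7}\,\p[\bD\text{ is bad}\mid G].
\end{equation}

For $3\le j\le J+1$ we have $r_j^2r_{j-2}^{-\theta}\le Cr_j^{3/4}n^{7\gamma/2}$. By the choice of $J$, Lemma~\ref{le:important} applies. For $t\le\lceil\log^2n\rceil$ and large $n$, it gives
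\[
 \p\big[|S_{r_{j-2}}(\bD)\cap B(y,800r_j)|\ge t\big]\le e^{-ta_j}.
\]
Moreover $a_j\ge\max(\gamma\log n,\ 2\beta-\log n)\ge c\beta$. So $\bD$ is crowded with probability at most $n^Ce^{-c\beta\log^2n}$.

Next, fix the centres $y_J,\dots,y_2$ in the definition of a $J$-heavy set. There are at most $n^C$ choices. The conditions at the levels below $j$ depend only on $B(y_{j-1},800r_{j-1})$, and the condition at level $j$ depends only on the complement of this box. The conditions are therefore independent, and
\[
 \p[\bD\text{ is bad}]\le n^C\exp\Big(-k\sum_{j=3}^Ja_j\Big)\le\exp\big(-ZI(\beta,n)+O(\gamma)\beta\log n\big).
\]
The last step compares a Riemann sum with the integral defining $I(\beta,n)$. By Markov's inequality and the Borel--Cantelli lemma, almost surely the same bound holds for large $n$ conditionally on $G$, up to a factor $n^2$. Combining this with \eqref{eq:bottleneck} and \eqref{eq:dominate} gives
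\[
 \log\trel(G_n)\ge ZI(\beta,n)-O(\gamma)\beta\log n .
\]
Since $\gamma$ was arbitrary, the proof is complete.
\end{proof}

\begin{thebibliography}{DMMY26}

\bibitem[AGU84]{AGU84} G.~Aeppli, H.~Guggenheim and Y.~J. Uemura. Spin dynamics near the magnetic percolation threshold. \emph{Phys. Rev. Lett.} 52, 1984.

\bibitem[BH13]{BH13} S.~Bravyi and J.~Haah. Quantum self-correction in the 3D cubic code model. \emph{Phys. Rev. Lett.} 111, 2013.

\bibitem[BKMP05]{BKMP05} N.~Berger, C.~Kenyon, E.~Mossel and Y.~Peres. Glauber dynamics on trees and hyperbolic graphs. \emph{Probab. Theory Related Fields} 131, 2005.

\bibitem[BS91]{BS91} D.~Bienstock and P.~Seymour. Monotonicity in graph searching. \emph{J. Algorithms} 12, 1991.

\bibitem[CMM97]{CMM97} F.~Cesi, C.~Maes and F.~Martinelli. Relaxation of disordered magnets in the Griffiths' regime. \emph{Comm. Math. Phys.} 188, 1997.

\bibitem[CN06]{CN06} F.~Camia and C.~M. Newman. Two-dimensional critical percolation: the full scaling limit. \emph{Comm. Math. Phys.} 268, 2006.

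\bibitem[Con81]{Con81} A.~Coniglio. Thermal phase transition of the dilute $s$-state Potts and $n$-vector models at the percolation threshold. \emph{Phys. Rev. Lett.} 46, 1981.

\bibitem[DMMY26]{DMMY26} I.~{\DJ}ankovi\'c, M.~Markering, J.~Miller and Y.~Yuan. The scaling limit of random walk and the intrinsic metric on planar critical percolation. arXiv:2604.14122, 2026.

\bibitem[DPPS00]{DPPS00} J.~D\'iaz, M.~D. Penrose, J.~Petit and M.~Serna. Convergence theorems for some layout measures on random lattice and random geometric graphs. \emph{Combin. Probab. Comput.} 9, 2000.

\bibitem[GPS13]{GPS13} C.~Garban, G.~Pete and O.~Schramm. Pivotal, cluster, and interface measures for critical planar percolation. \emph{J. Amer. Math. Soc.} 26, 2013.

\bibitem[GPS18]{GPS18} C.~Garban, G.~Pete and O.~Schramm. The scaling limits of near-critical and dynamical percolation. \emph{J. Eur. Math. Soc.} 20, 2018.

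\bibitem[Gri06]{Gri06} G.~Grimmett. \emph{The random-cluster model}. Springer, 2006.

\bibitem[Hen85]{Hen85} C.~L. Henley. Critical Ising spin dynamics on percolation clusters. \emph{Phys. Rev. Lett.} 54, 1985.

\bibitem[HS86]{HS86} C.~K. Harris and R.~B. Stinchcombe. Critical dynamics of diluted Ising systems. \emph{Phys. Rev. Lett.} 56, 1986.

\bibitem[Jer99]{Jer99} R.~L. Jerrard. Lower bounds for generalized Ginzburg--Landau functionals. \emph{SIAM J. Math. Anal.} 30, 1999.

\bibitem[Kes87]{Kes87} H.~Kesten. Scaling relations for 2D-percolation. \emph{Comm. Math. Phys.} 109, 1987.

\bibitem[Kin92]{Kin92} N.~G. Kinnersley. The vertex separation number of a graph equals its path-width. \emph{Inform. Process. Lett.} 42, 1992.

\bibitem[LM17]{LM17} A.~Li and T.~M\"uller. On the treewidth of random geometric graphs and percolated grids. \emph{Adv. in Appl. Probab.} 49, 2017.

\bibitem[MY26]{MY26} J.~Miller and Y.~Yuan. Minkowski content construction of the CLE gasket measure. arXiv:2604.13845, 2026.

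\bibitem[Nol08]{Nol08} P.~Nolin. Near-critical percolation in two dimensions. \emph{Electron. J. Probab.} 13, 2008.

\bibitem[Par78]{Par78} T.~D. Parsons. Pursuit-evasion in a graph. In \emph{Theory and applications of graphs}, Lecture Notes in Math. 642. Springer, 1978.

\bibitem[Pen00]{Pen00} M.~D. Penrose. Vertex ordering and partitioning problems for random spatial graphs. \emph{Ann. Appl. Probab.} 10, 2000.

\bibitem[RB85]{RB85} R.~Rammal and A.~Benoit. Critical dynamics of finite Ising model. \emph{Phys. Rev. Lett.} 55, 1985.

\bibitem[San98]{San98} E.~Sandier. Lower bounds for the energy of unit vector fields and applications. \emph{J. Funct. Anal.} 152, 1998.

\bibitem[SS10]{SS10} O.~Schramm and J.~E. Steif. Quantitative noise sensitivity and exceptional times for percolation. \emph{Ann. of Math.} 171, 2010.

\bibitem[SW01]{SW01} S.~Smirnov and W.~Werner. Critical exponents for two-dimensional percolation. \emph{Math. Res. Lett.} 8, 2001.

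\end{thebibliography}

\end{document}
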